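\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Fact}[thm]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Wh}{\mathit{Wh}}
\newcommand{\graphs}{\cong_{\mathcal G}}

\title[Locally polyhedral spaces and contractible manifolds]{Borel classification of locally polyhedral spaces and of contractible open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
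\subjclass[2020]{Primary: 03E15, 57N37, 57K30. Secondary: 54H05, 57M30, 20E08}

\begin{document}

\begin{abstract}
We prove that for every $n\ge3$ the homeomorphism relation on contractible open subsets of $\R^n$ is Borel bireducible with isomorphism of countable graphs. So are the diffeomorphism and PL-homeomorphism relations on these sets. The upper bound holds much more generally: spaces locally homeomorphic to polyhedra, which include all topological manifolds with or without boundary and all locally finite simplicial complexes, are classifiable up to homeomorphism by countable structures. No atlas has to be supplied. We show that these spaces form a Borel set of locally compact Polish spaces and that their charts can be selected in a Borel way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Non-compact surfaces are classified by data attached to their ends, and the plane is the only contractible open surface. The picture changes in dimension $3$. Whitehead \cite{Wh35} found a contractible open $3$-manifold other than $\R^3$, and McMillan \cite{McM62} found uncountably many. Each has a single end and trivial homotopy groups. One may therefore ask how hard it is to classify manifolds of a given dimension, and how much of the difficulty is already present among the contractible ones.

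We measure difficulty by Borel reducibility. For equivalence relations $E$ and $F$ on standard Borel spaces, $E\le_B F$ means that some Borel map $f$ satisfies $x\,E\,y\iff f(x)\,F\,f(y)$. A relation is \emph{classifiable by countable structures} if it reduces to isomorphism of structures on $\N$ in a countable vocabulary. Every such relation reduces to isomorphism of countable graphs, denoted $\graphs$, and $\graphs$ reduces to isomorphism of countable linear orders \cite{FS89}.

Bergfalk and Smythe \cite{BS25} showed that homeomorphism of surfaces is Borel bireducible with $\graphs$. Iannella and Weinstein \cite{IW26} proved this for $2$-manifolds without boundary and for $3$-manifolds with or without boundary. They also classified simplicial complexes up to PL-homeomorphism by countable structures. Their upper bounds for homeomorphism depend on the existence and uniqueness of triangulations, and the lower bounds in both papers are read off from the space of ends.

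Gompf and Panagiotopoulos \cite{GP} have announced that topological and smooth manifolds of any dimension are classifiable by countable structures (see \cite[Section 4]{IW26}). They have also announced that contractible $3$-manifolds, and smoothings of $\R^4$, cannot be classified by real numbers (see \cite[Section 1]{BS25}). Abstracts of their 2026 lectures mention higher lower bounds for further, unspecified classes of open manifolds. We have not seen a manuscript of this work. We claim no priority for the upper bound in the case of manifolds presented by atlases.

Our main result gives the exact complexity in all dimensions and shows that contractible manifolds attain it.

\begin{thm}\label{thm:main}
For every $n\ge2$, homeomorphism of $n$-manifolds, with or without boundary, is Borel bireducible with $\graphs$. For every $n\ge3$, so is homeomorphism of contractible open subsets of $\R^n$.
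\end{thm}

The restriction $n\ge3$ is necessary. The theorem follows from an upper and a lower bound, each of which says more. Call a second countable Hausdorff space \emph{locally polyhedral} if each point has an open neighborhood homeomorphic to an open subset of a finite simplicial complex. We code a locally compact Polish space as $C\setminus C'$, where $C$ and $C'$ are compact subsets of the Hilbert cube.

\begin{thm}\label{thm:upper}
The codes of locally polyhedral spaces form a Borel set, on which homeomorphism is classifiable by countable structures. The same holds for the codes of $n$-manifolds, with or without boundary.
\end{thm}

This covers simplicial complexes up to arbitrary homeomorphism, as well as surfaces with boundary, which are left open in \cite{IW26}. It also shows that the manifolds form a Borel set of closed subsets of $\R^N$, a point raised in \cite[Section 4]{IW26}. The proof applies to smooth manifolds given by atlases too (Theorem \ref{thm:family}).

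\begin{thm}\label{thm:lower}
Let $n\ge3$. There is a Borel map $L\mapsto U_L$ from linear orders on $\N$ to contractible open subsets of $\R^n$ for which the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $L$ and $L'$ are isomorphic;
\item $U_L$ and $U_{L'}$ are diffeomorphic;
\item $U_L$ and $U_{L'}$ are PL-homeomorphic;
\item $U_L$ and $U_{L'}$ are homeomorphic;
\item $U_L$ and $U_{L'}$ are properly homotopy equivalent.
\end{enumerate}
\end{thm}

The invariant behind Theorem \ref{thm:upper} records the embeddings of countably many test pieces into a space, modulo compactly supported homeomorphisms. It is countable by the deformation theorem of Siebenmann \cite{Si72}, which extends that of \v{C}ernavski\u{\i} and Edwards--Kirby \cite{EK71}. The test pieces come from a Borel version of the counting argument of Cheeger and Kister \cite{CK70}. A similar gluing step appears in Perelman's stability theorem \cite{Ka07}.

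For Theorem \ref{thm:lower} we string Whitehead continua together in order type $L$, spin the result into $S^n$, and take the complement. Linear orders were coded into wild knots by Kulikov \cite{Ku17}. The use of excellent arcs to make end sums of Whitehead manifolds rigid is due to Myers \cite{My93,My99}. We recover $L$ from the fundamental groups of neighborhoods of infinity through their actions on trees, which is why one argument serves all dimensions.

Section \ref{sec:nonborel} contains the topology: the complete invariant (Sections \ref{ssec:ext} and \ref{ssec:inv}) and the contractible manifolds (Sections \ref{ssec:beads}--\ref{ssec:recover}). Section \ref{sec:borel} shows that the constructions are Borel and proves Theorems \ref{thm:upper} and \ref{thm:lower}. Section \ref{sec:final} deduces Theorem \ref{thm:main} and lists what remains open.

\section{Invariants and examples, without Borel reducibility}\label{sec:nonborel}

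\subsection{Notation}

Sections \ref{ssec:ext}, \ref{ssec:inv} and \ref{ssec:families} treat two settings at once. In the topological setting, a \textbf{space} is a locally polyhedral space, $E$ is the disjoint union of all finite simplicial complexes (one of each combinatorial type), and spaces of maps have the compact-open topology. In the smooth setting, a space is a smooth manifold, possibly with boundary, and $E$ is the disjoint union of the closed Euclidean half-spaces. Maps are then smooth, ``homeomorphism'' means diffeomorphism, and spaces of maps have the weak $C^\infty$ topology.

In both settings the maps $U\to X$ between two spaces form a Polish space. We write $\Emb(U,X)$ for its subspace of \textbf{open embeddings}, that is, homeomorphisms onto open subsets. The group of homeomorphisms of $X$ supported in a compact set $K$ is $H_K(X)$, and $H_c(X)=\bigcup_K H_K(X)$. We write $A\Subset B$ if the closure of $A$ is a compact subset of $B$.

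\subsection{Extending embeddings}\label{ssec:ext}

\begin{Fact}\label{fact:sieb}
Let $U\subset O\subset E$ be open, let $B\subset U$ be compact, and let $A,A'$ be closed in $O$ with $A\subset\Int A'$. There are a compact $K\subset U$ and a continuous map $f\mapsto\hat f\in H_K(O)$ with the following properties. It is defined for all $f\in\Emb(U,O)$ that are the identity on $A'\cap U$ and are close enough to the inclusion $\iota$. It satisfies $\hat\iota=\id$, $\hat f=f$ on $B$, and $\hat f=\id$ on $A$.
\end{Fact}

In the topological setting $O$ is a locally finite polyhedron, and this is the deformation theorem of \cite[\S2]{Si72}. That theorem gives an isotopy $f_t$ of $f=f_0$ through open embeddings, with $f_1=\iota$ on $B$. The isotopy is continuous in $f$, constant for $f=\iota$, and stationary on $A\cap U$ and outside a fixed compact subset of $U$. The image $f_t(U)$ does not depend on $t$, and $\hat f$ is $ff_1^{-1}$ extended by the identity. In the smooth setting take $\hat f=\iota+\lambda(f-\iota)$, where $\lambda\colon U\to[0,1]$ is smooth, compactly supported, and equal to $1$ on $B$.

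\begin{Lemma}[Extension lemma]\label{lem:ext}
Let $U$ and $X$ be spaces, $B\subset U$ compact, and $f_0\in\Emb(U,X)$. There are a compact $K\subset f_0(U)$ and a continuous map $f\mapsto h_f\in H_K(X)$, defined near $f_0$, such that $h_{f_0}=\id$ and $f=h_ff_0$ on $B$.
\end{Lemma}

\begin{proof}
We may assume that $f_0$ is the inclusion of an open subset. The set $B$ is a union of $r$ compact sets, each lying in a chart domain contained in $U$. We induct on $r$, the case $r=0$ being trivial.

Write $B=B'\cup B''$, where $B'$ is the union of $r-1$ of these sets and the last one satisfies $B''\subset O'\Subset O\subset U$, with $O$ a chart domain and $O'$ open. The induction hypothesis applies to a small compact neighborhood $B^+$ of $B'$. It gives $h_1$, continuous in $f$, with $h_1=f$ on $B^+$. For $f$ near $f_0$, the map $h_1^{-1}f$ sends $O'$ into $O$, is near the inclusion, and is the identity on $B^+$. Apply Fact \ref{fact:sieb} to it with $A=B'\cap O$ and $A'=B^+\cap O$. We obtain $h_2$, supported in a fixed compact subset of $O'$, with $h_2=h_1^{-1}f$ on $B''$ and $h_2=\id$ on $B'$. Put $h_f=h_1h_2$.
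\end{proof}

\subsection{The structure of embeddings}\label{ssec:inv}

\begin{Def}
A \textbf{piece} is an open set $V\Subset U$ together with its ambient space $U$. An open embedding $V\to X$ is \textbf{extendable} if it extends to an open embedding into $X$ of a neighborhood of $\overline V$ in $U$. Let $[V,X]$ be the set of extendable embeddings $V\to X$ modulo composition with elements of $H_c(X)$. The class of $f$ is $[f]$.
\end{Def}

\begin{Lemma}\label{lem:count}
For each open $G\supset\overline V$, restriction $\Emb(G,X)\to[V,X]$ is locally constant, and $[V,X]$ is countable. Composition induces a map $[V,X]\times[V',V]\to[V',X]$.
\end{Lemma}

\begin{proof}
The first claim is Lemma \ref{lem:ext} with $B=\overline V$. The second follows because $\Emb(G,X)$ is second countable and $\overline V$ has a countable basis of neighborhoods. For the third, if $h\in H_c(V)$, then $fh\theta=(fhf^{-1})f\theta$, and $fhf^{-1}$ extends by the identity to an element of $H_c(X)$.
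\end{proof}

\begin{Def}
Let $\VV$ be a countable set of pieces. The structure $\AAA_\VV(X)$ has universe $\bigsqcup_{V\in\VV}[V,X]$. It has a unary predicate for each summand. For all $V',V\in\VV$ and $[\theta]\in[V',V]$ it has a binary relation, the graph of $[f]\mapsto[f\theta]$. Both the vocabulary and the universe are countable.

A \textbf{$\VV$-exhaustion} of $X$ is a sequence of extendable embeddings $\psi_k\colon V_k\to X$, with $V_k\in\VV$, whose images cover $X$ and satisfy $\psi_k(V_k)\Subset\psi_{k+1}(V_{k+1})$. Its \textbf{code} is the sequence of pairs $(V_k,[\psi_{k+1}^{-1}\psi_k])$.
\end{Def}

Every compact subset of $X$ lies in some $\psi_k(V_k)$. Applying this to closures of images and to supports gives
\begin{equation}\label{eq:colim}
[V,X]=\varinjlim_k\,[V,V_k],
\end{equation}
compatibly with composition. Thus $\AAA_\VV(X)$ can be computed from the code.

\begin{thm}[Completeness of the invariant]\label{thm:invariant}
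Suppose that $X$ and $X'$ have $\VV$-exhaustions. Then they are homeomorphic if and only if $\AAA_\VV(X)\cong\AAA_\VV(X')$.
\end{thm}

\begin{proof}
A homeomorphism clearly induces an isomorphism. Conversely, let $\Phi$ be an isomorphism. Call extendable embeddings $f\colon V\to X$ and $f'\colon V\to X'$, with $V\in\VV$, \emph{matched} if $\Phi[f]=[f']$. Matched pairs exist.

Given a matched pair and a compact $K\subset X$, choose a term $g$ of the exhaustion of $X$ whose image contains $K\cup\overline{f(V)}$. Put $\theta=g^{-1}f$, and choose $g'$ with $[g']=\Phi[g]$. Then $[g'\theta]=\Phi[g\theta]=[f']$. After composing $g'$ with an element of $H_c(X')$, we may assume $g'\theta=f'$. Now $g$ and $g'$ are matched, and $g'g^{-1}$ extends $f'f^{-1}$ to an open set containing $K$. In the same way we can enlarge the range. Alternating the two steps gives an increasing sequence of homeomorphisms between open sets whose union is a homeomorphism $X\to X'$.
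\end{proof}

\subsection{Beads}\label{ssec:beads}

A properly embedded $1$-manifold in a compact orientable $3$-manifold is \textbf{excellent} if its exterior is irreducible, has incompressible boundary, is not a ball, and has only boundary-parallel incompressible annuli and tori.

\begin{Fact}[{\cite[Theorem 1.1]{My93}}]\label{fact:myers}
In a compact connected orientable $3$-manifold, a non-empty compact properly embedded $1$-manifold that meets each boundary sphere in at least two points is homotopic, relative to its boundary, to an excellent one.
\end{Fact}

Fix a closed round disc $D\subset S^2$ and put $T_0=D\times[0,1]$. In the interior of $T_0$ take Whitehead's nested solid tori $T_1\supset T_2\supset\cdots$, with $T_1$ unknotted, and let $\Wh=\bigcap_iT_i$. We use two classical properties. First, $S^3\setminus\Wh$ is contractible. Second, for $i\ge1$ the \textbf{shell} $T_i\setminus\Int T_{i+1}$ is the exterior of the Whitehead link, so it is irreducible with incompressible boundary. We also call $T_0\setminus\Int T_1$ a shell.

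Choose disjoint PL rays $\alpha_-$ and $\alpha_+$ in $T_0\setminus\Wh$, starting at the centers of $D\times\{0\}$ and $D\times\{1\}$. Each meets every shell in one arc, joining its two boundary components. By Fact \ref{fact:myers} we may require that in every shell the two arcs together form an excellent $1$-manifold. Choose another ray $\alpha$ from the center of $D\times\{0\}$ that crosses each shell in one arc, this arc being excellent in the shells with $i\ge1$. The \textbf{bead} and the \textbf{end bead} are the compact sets
\[
Y=(D\times\{0,1\})\cup\alpha_-\cup\alpha_+\cup\Wh,\qquad Y'=(D\times\{0\})\cup\alpha\cup\Wh .
\]
Let $G_i=\pi_1(T_i\setminus Y)$ for $i\ge0$, and $G_i'=\pi_1(T_i\setminus Y')$ for $i\ge1$. Let $\mu_\pm$ and $\mu$ be meridians of the rays.

\begin{Lemma}\label{lem:beads}
\begin{enumerate}[label=\upshape(\alph*)]
\item The maps $G_{i+1}\to G_i$ and $G'_{i+1}\to G'_i$ induced by inclusion are injective.
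\item The groups $G_i$ and $G_i'$ are not cyclic. If one of them acts on a tree without inversions and with cyclic (possibly trivial) edge stabilizers, then it fixes exactly one vertex.
\item The meridians have infinite order in these groups. For $i\ge1$, no non-trivial power of $\mu_-$ is conjugate in $G_i$ to a power of $\mu_+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $Q_j$ be the fundamental group of the exterior of the arcs in the $j$-th shell. Consecutive exteriors meet in a torus with one or two holes. This surface is $\pi_1$-injective in the boundary of each exterior, because no complementary component is a disc. Hence it is $\pi_1$-injective in the exteriors. So $G_i$ is the infinite amalgam of $Q_i,Q_{i+1},\dots$ along non-abelian free groups, and likewise $G_i'$. This gives (a) and the first claim of (b).

Suppose that $Q_j$ acts on a tree as in (b) with no fixed vertex. By \cite[Proposition 2.3.1]{CS83}, the exterior then contains a two-sided incompressible surface, not boundary-parallel, whose fundamental group embeds in an edge stabilizer. This surface is an essential sphere, disc or annulus, contradicting excellence. So each $Q_j$ fixes a vertex. A non-cyclic subgroup fixes no edge, hence at most one vertex. Since $Q_j\cap Q_{j+1}$ is not cyclic, all the $Q_j$ fix the same vertex. This proves (b).

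For (c), let $i\ge1$. The manifold $T_i\setminus\Wh$ is a union of aspherical shells along incompressible tori, so its universal cover $\widetilde T$ is contractible. Let $\tilde\alpha\subset\widetilde T$ be the preimage of the rays. The group $H_2(\widetilde T,\widetilde T\setminus\tilde\alpha)$ is free abelian on the components of $\tilde\alpha$, and it injects into $H_1(\widetilde T\setminus\tilde\alpha)$. Thus the meridians of the components of $\tilde\alpha$ are linearly independent in homology. A free homotopy in $T_i\setminus Y$ from $\mu_-^a$ to $\mu_+^b$ lifts to $\widetilde T\setminus\tilde\alpha$, so $a=b=0$. The same argument applies to $\mu$. The claim for $G_0$ follows from (a).
\end{proof}

\subsection{Contractible manifolds from linear orders}\label{ssec:construction}

Fix $n\ge3$. Write points of $S^n\subset\R^3\times\R^{n-2}$ as $(x,y)$, and let $\rho(x,y)=(x,|y|)$. The image of $\rho$ is a hemisphere $S^3_+$. The coordinates $u=x/|x|$ and $t=|y|$ identify it with $S^2\times[0,1]$, with $S^2\times\{1\}$ collapsed to a point. We call $t$ the \textbf{level}.

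Let $L$ be a linear order on $\N$ with a largest element $\top$. For $a\in\N$ put
\[
s_a=\sum_{b<_La}2^{-b-1},\qquad I_a=(s_a,\,s_a+2^{-a-1}).
\]
These intervals are disjoint and ordered as in $L$, their union is dense in $[0,1]$, and $I_\top$ ends at $1$. Identify $S^2\times[0,1]$ with the \textbf{slab} $S^2\times\overline{I_a}$ by the increasing affine map on levels. Let $Y_a$ be the resulting copy of $Y$ if $a\ne\top$, and of $Y'$ if $a=\top$. Define
\[
Z_L=\Big(D\times\big([0,1)\setminus\textstyle\bigcup_aI_a\big)\Big)\cup\bigcup_aY_a,\qquad
W_L=S^3_+\setminus Z_L,\qquad W^n_L=\rho^{-1}(W_L).
\]
The set $Z_L$ is compact and contains $D\times\{0\}$. So $W_L^n$ is a proper open subset of $S^n$, and $\partial W_L$ is an open disc.

If $N\subset S^3_+$ is open, a collar of $\partial N$ gives a homeomorphism
\begin{equation}\label{eq:spin}
\rho^{-1}(N)\approx (N\times S^{n-3})\cup_{\partial N\times S^{n-3}}(\partial N\times B^{n-2}).
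\end{equation}

\begin{Lemma}\label{lem:contractible}
$W^n_L$ is contractible.
\end{Lemma}

\begin{proof}
Regard $S^2\times(0,1)$ as $S^3$ minus two closed balls. The interior of the manifold $(S^2\times[0,1])\setminus Y$ is then $S^3\setminus\Wh$ minus two disjoint sets, each a ball with a ray attached. For $i\ge1$, each of these sets meets $S^3\setminus\Int T_i$ in a ball joined to the boundary by an arc. A regular neighborhood of such a set is a ball meeting the boundary in a disc, so deleting the set does not change the homotopy type. Passing to the union over $i$, we see that $(S^2\times[0,1])\setminus Y$ has the homotopy type of $S^3\setminus\Wh$, and is contractible. In the same way the complement of $Y_\top$ in its collapsed slab is contractible.

For finite $F\ni\top$, delete from $W_L$ the boxes $D\times I_a$ with $a\notin F$. What remains is open. It is a finite chain of the manifolds just considered and of products of $S^2\setminus D$ with intervals, glued along open discs, so it is contractible. The manifold $W_L$ is the directed union of these open sets and is therefore contractible. Since $\partial W_L$ is contractible too, \eqref{eq:spin} shows that $W^n_L\simeq\partial W_L\times B^{n-2}$.
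\end{proof}

\begin{Lemma}\label{lem:diffeo}
If $L\cong L'$, then $W^n_L$ and $W^n_{L'}$ are diffeomorphic.
\end{Lemma}

\begin{proof}
An isomorphism gives an increasing bijection between the two unions of intervals, affine on each interval. By density it extends to a homeomorphism $\phi$ of $[0,1]$. The map $(u,t)\mapsto(u,\phi(t))$ takes $W_L$ onto $W_{L'}$. Homeomorphic smooth $3$-manifolds are diffeomorphic \cite{Mo77,Mu60}, so there is a diffeomorphism $h\colon W_L\to W_{L'}$. By uniqueness of collars we may assume $h(u,t)=(h_0(u),t)$ near the boundary. Then $h\times\id$ on $\Int W_L\times S^{n-3}$ extends over $\{y=0\}$ by the formula $(u,y)\mapsto(h_0(u),y)$. This is the required diffeomorphism.
\end{proof}

\subsection{Recovering the order}\label{ssec:recover}

Let $D_1\supset D_2\supset\cdots$ be larger open discs concentric with $D$ whose closures shrink to $D$. For $i\ge1$ choose an open regular neighborhood $R_i$ in $S^2\times[0,1]$ of the compact polyhedron $Y\cup T_i$. We require that $R_i\subset D_i\times[0,1]$, that $R_i$ contain $D_i\times\{0,1\}$, and that the $R_i$ decrease with $\bigcap_i\overline{R_i}=Y$. The inclusion $T_i\setminus Y\to R_i\setminus Y$ is a homotopy equivalence. The annuli $(D_i\setminus D)\times\{0\}$ and $(D_i\setminus D)\times\{1\}$ represent $\mu_-$ and $\mu_+$. Choose $R_i'$ for $Y'$ in the same way, containing $D_i\times\{0\}$ and staying away from level $1$.

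Put $F_i=\{0,\dots,i\}\cup\{\top\}$. Let $O_i\subset S^3_+$ be the open set that is the copy of $R_i$ (or of $R_i'$) in the slab of each $a\in F_i$, and is $D_i\times\{t\}$ at every other level $t$. The closures of the $O_i$ decrease to $Z_L$. Hence the sets
\[
N_i=\rho^{-1}(O_i\setminus Z_L)
\]
have compact complements in $W_L^n$ and form a basis of neighborhoods of infinity.

If $n\ge4$, then \eqref{eq:spin} and van Kampen's theorem give $\pi_1(N_i)\cong\pi_1(O_i\setminus Z_L)$, since $\partial(O_i\setminus Z_L)$ is an annulus. In this case let $\Lambda=L$. If $n=3$, then $N_i$ is the double of $O_i\setminus Z_L$. In this case let $\Lambda=L^*+L$, where $L^*$ is the reverse order. We then use the signed level $y$ and double the intervals $I_a$ and the set $F_i$ accordingly. In both cases end beads occur only at extreme elements of $\Lambda$.

A \textbf{gap} is a component of the set of levels $t$ with $|t|<1$ outside $\bigcup_{a\in F_i}I_a$. It is a closed interval or a point. Form a tree whose vertices are the gaps and the elements of $\Lambda$. Join $a\in F_i$ to the gaps bordering $I_a$, and join $a\notin F_i$ to the gap containing $I_a$. Then $\pi_1(N_i)$ is the fundamental group of the following graph of groups on this tree.
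\begin{itemize}
\item A gap $J$ carries $\pi_1((D_i\setminus D)\times J)=\mathbb Z$, and so does each edge at $J$.
\item An element $a\in F_i$ carries $\Gamma_a=G_i$, whose two edge groups are $\langle\mu_-\rangle$ and $\langle\mu_+\rangle$. For an end bead it carries $\Gamma_a=G_i'$, with the single edge group $\langle\mu\rangle$.
\item An element $a\notin F_i$ carries $\Gamma_a=G_0$. Its edge group is generated by the circle $\partial D\times\{1/2\}$, which is freely homotopic to a meridian.
\end{itemize}
To see this, delete all but finitely many of the boxes $D\times I_a$ with $a\notin F_i$, apply van Kampen's theorem, and take the direct limit. The edge maps are injective by Lemma \ref{lem:beads}(c). Thus $\pi_1(N_i)$ acts on the Bass--Serre tree \cite{Se80} with cyclic edge stabilizers.

\begin{Lemma}\label{lem:meet}
Let $a\neq c$ be elements of $\Lambda$. Some conjugate of $\Gamma_a$ meets $\Gamma_c$ non-trivially in $\pi_1(N_i)$ if and only if no element of $F_i$ lies strictly between $a$ and $c$.
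\end{Lemma}

\begin{proof}
If there is no such element, then $a$ and $c$ are joined to a common gap, and both groups contain the group of that gap. Suppose instead that $b\in F_i$ lies strictly between them. Then $b$ is not an end bead, and it separates $a$ from $c$ in the quotient tree. So a geodesic in the Bass--Serre tree from a vertex over $a$ to a vertex over $c$ contains two consecutive edges lying over the two different edges at $b$. An element fixing both ends fixes these two edges. After conjugation it lies in $\Gamma_b=G_i$ and is conjugate there both to a power of $\mu_-$ and to a power of $\mu_+$. It is trivial by Lemma \ref{lem:beads}(c).
\end{proof}

Let $L'$ be a second order, with associated objects $\Lambda'$, $F_j'$, $N_j'$ and $\Gamma'_b$. Call a continuous map $f\colon N_i\to N'_j$ \textbf{faithful} if $f_*$ is injective on every $\Gamma_a$. In that case $\Gamma_a$ acts through $f_*$ on the Bass--Serre tree of $N_j'$ with cyclic edge stabilizers. By Lemma \ref{lem:beads}(b) it fixes a unique vertex, and this vertex does not lie over a gap. So $f_*\Gamma_a$ is conjugate into $\Gamma'_b$ for exactly one $b\in\Lambda'$, which we call $\sigma_f(a)$. Base points play no role in these definitions. We record four properties.
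\begin{enumerate}[label=(F\arabic*)]
\item Faithfulness and $\sigma_f$ depend only on the homotopy class of $f$.
\item If $f$ and $g$ are faithful, then so is $gf$, and $\sigma_{gf}=\sigma_g\sigma_f$. If $gf$ is faithful, then so is $f$.
\item For $k\ge i$, the inclusion $N_k\to N_i$ is faithful and induces the identity of $\Lambda$.
\item Let $f\colon N_i\to N_j'$ be faithful. If no element of $F_i$ lies strictly between $a$ and $c$, then no element of $F'_j$ lies strictly between $\sigma_f(a)$ and $\sigma_f(c)$.
\end{enumerate}
The first two are immediate. The third is Lemma \ref{lem:beads}(a), and the fourth follows from Lemma \ref{lem:meet}.

\begin{Prop}\label{prop:monotone}
If $W^n_L$ and $W^n_{L'}$ are properly homotopy equivalent, then there is a bijection $\Lambda\to\Lambda'$ that preserves or reverses the order.
\end{Prop}

\begin{proof}
Let $f$ be a proper homotopy equivalence with proper homotopy inverse $g$. Given $j$, choose $j'\ge j$ with $g(N'_{j'})\subset N_1$. For large $k$ we have $f(N_k)\subset N'_{j'}$, and the proper homotopy from $gf$ to the identity keeps $N_k$ inside $N_1$. By (F1)--(F3), the map $f\colon N_k\to N'_j$ is faithful, and the induced map $\sigma\colon\Lambda\to\Lambda'$ does not depend on $j$ or $k$. In the same way $g$ induces a map $\Lambda'\to\Lambda$, and by (F1)--(F3) this map is inverse to $\sigma$.

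Let $a,b,c\in\Lambda$ be distinct, with $b$ not between $a$ and $c$. Choose $j$ with $\sigma(b)\in F'_j$, and choose $k$ as above. List $a$, $c$ and the elements of $F_k$ between them monotonically as $a=a_0,\dots,a_r=c$. None of these is $b$, so no $\sigma(a_s)$ equals $\sigma(b)$. By (F4), $\sigma(a_s)$ and $\sigma(a_{s+1})$ lie on the same side of $\sigma(b)$ for every $s$. Hence $\sigma(b)$ is not between $\sigma(a)$ and $\sigma(c)$. The same holds for $\sigma^{-1}$. So $\sigma$ preserves betweenness and is therefore monotone.
\end{proof}

\section{Borelness of the constructions}\label{sec:borel}

\subsection{Tools from descriptive set theory}

We write $K(X)$ for the Vietoris space of compact subsets of a Polish space $X$, and $F(X)$ for the Effros space of its closed subsets. Let $P$ be a standard Borel space. We use the following results from \cite{Ke95}.
\begin{enumerate}[label=(D\arabic*)]
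\item A Borel injection has Borel image and Borel inverse (15.1).
\item A Borel subset of $P\times X$ with $K_\sigma$ sections has Borel projection to $P$ (18.18).
\item A Borel subset of $P\times X$ with compact sections defines a Borel map $P\to K(X)$ (28.8).
\item An analytic subset of $P\times X$ with countable sections is covered by the graphs of countably many Borel maps $P\to X$ (35.13 and 18.10).
\end{enumerate}
A \textbf{partition} will mean a countable partition into Borel sets.

\subsection{Spaces given by an atlas}\label{ssec:families}

\begin{Def}
A \textbf{Borel family of spaces} consists of a standard Borel space $P$, spaces $X_p$ for $p\in P$, and open embeddings $\varphi_{p,i}\colon O_{p,i}\to X_p$, $i\in\N$, of open subsets of $E$. The images must cover $X_p$, and for all $i,j$ the set
\[
\{(p,x,y): x\in O_{p,i},\ y\in O_{p,j},\ \varphi_{p,i}(x)=\varphi_{p,j}(y)\}
\]
must be Borel.
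\end{Def}

The spaces of topological and smooth manifolds in \cite{BS25} are of this form. So are the spaces of manifolds and of open subsets of $\R^n$ in \cite{IW26}, and the space of simplicial complexes there, with open stars as charts.

Representing each point in the first chart that contains it makes $\bigsqcup_pX_p$ a standard Borel space. A family of maps $\psi_p\colon U\to X_p$ is \textbf{Borel} if $(p,u)\mapsto\psi_p(u)$ is Borel. For Borel families of open embeddings, images and preimages of fixed open or compact sets vary in a Borel way by (D1). Inclusions between such sets are Borel conditions on $p$ by (D2), because locally closed subsets of a space are $K_\sigma$. Finally, a map from $P$ into a space of maps $U\to X$ is Borel as soon as its evaluations are, because countably many evaluations separate points.

\begin{Lemma}[Adding one chart]\label{lem:glue}
Let $\psi_p\colon U\to X_p$ and $\varphi_p\colon O\to X_p$ be Borel families of open embeddings, and let $A\subset U$ and $B\subset O$ be compact. There is a partition of $P$ such that on each part there are a piece $V'\Subset U'$ and a Borel family of open embeddings $\chi_p\colon U'\to X_p$ with $\chi_p(V')\supset\psi_p(A)\cup\varphi_p(B)$.
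\end{Lemma}

\begin{proof}
Choose a compact neighborhood $A_1$ of $A$ and compact sets $B=B_0,B_1,B_2,B_3$ with $B_j\subset\Int B_{j+1}$. Let $\tau_p=\varphi_p^{-1}\psi_p$, defined on an open subset of $U$. The set $C_p=A_1\cap\tau_p^{-1}(B_3)$ is compact because $X_p$ is Hausdorff. Using a countable basis of $U$ and partitioning, we may assume that a fixed compact $C$ and a fixed open $G$ satisfy
\[
C_p\subset C\subset G\subset\operatorname{dom}\tau_p\qquad\text{for all }p.
\]
The map $p\mapsto\tau_p|G\in\Emb(G,O)$ is Borel and its range is Lindel\"of. Apply Lemma \ref{lem:ext} at each point of the range and take a countable subcover. This gives a further partition with the following property. For each part there are a parameter $q$ and homeomorphisms $h_p$ of $O$, Borel in $p$, such that
\[
\tau_p=h_p\tau_q\ \text{ on }C,\qquad h_p(B_1)\supset B,\qquad h_p(B_2)\subset B_3 .
\]
Put $U'=\psi_q(\Int A_1)\cup\varphi_q(\Int B_2)\subset X_q$, and define
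\[
\chi_p(\psi_q(a))=\psi_p(a)\quad(a\in\Int A_1),\qquad \chi_p(\varphi_q(b))=\varphi_p(h_p(b))\quad(b\in\Int B_2).
\]
If $\psi_q(a)=\varphi_q(b)$, then $a\in C_q\subset C$, so $h_p(b)=h_p\tau_q(a)=\tau_p(a)$. Thus $\chi_p$ is well defined, and it is a local homeomorphism. If $\psi_p(a)=\varphi_p(h_p(b))$, then $a\in C_p\subset C$, so $h_p(b)=\tau_p(a)=h_p\tau_q(a)$ and $b=\tau_q(a)$. Thus $\chi_p$ is injective. Let $V'\Subset U'$ be an open neighborhood of $\psi_q(A)\cup\varphi_q(B_1)$.
\end{proof}

\begin{thm}[Classification of Borel families]\label{thm:family}
On any Borel family of locally polyhedral spaces, homeomorphism is classifiable by countable structures. So is diffeomorphism on any Borel family of smooth manifolds.
\end{thm}

\begin{proof}
Fix a countable basis of relatively compact open subsets of $E$. Enumerate all pairs $(i_k,B_k)$ with $i_k\in\N$ and $B_k$ the closure of a basic set. We construct successively finer partitions of $P$. On each part of the $k$-th partition we construct a piece $V_k\Subset U_k$ and a Borel family of open embeddings $\psi_{p,k}\colon U_k\to X_p$. We start with $U_0=\varnothing$.

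At step $k$, split off the parameters with $B_k\not\subset O_{p,i_k}$, and for these put $O=B=\varnothing$. Partition the others so that a fixed open $O$ satisfies $B_k\subset O\subset O_{p,i_k}$, and put $B=B_k$. Apply Lemma \ref{lem:glue} to $\psi_{p,k}$ and $\varphi_{p,i_k}|O$, with $A=\overline{V_k}$. This gives $V_{k+1}\Subset U_{k+1}$ and $\psi_{p,k+1}$.

Only countably many pieces occur. Let $\VV$ be the set of them. For each $p$ the maps $\psi_{p,k}|V_k$ form a $\VV$-exhaustion of $X_p$. Its code is a Borel function of $p$. Indeed, after a further partition $\psi_{p,k+1}^{-1}\psi_{p,k}$ maps a fixed open $G\supset\overline{V_k}$ into $V_{k+1}$. It then defines a Borel map into $\Emb(G,V_{k+1})$, and Lemma \ref{lem:count} applies.

By \eqref{eq:colim}, $\AAA_\VV(X_p)$ is the quotient of a subset of a fixed countable set by an equivalence relation. The subset, the equivalence relation and the relations of the structure are all defined from the code by countable quantifiers. Add infinitely many points outside all predicates and enumerate least representatives. This gives a Borel map from $P$ to structures on $\N$. It is a reduction by Theorem \ref{thm:invariant}.
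\end{proof}

\subsection{Spaces given without an atlas}

Let $Q$ be the Hilbert cube. The next lemma selects a chart from the bare compact set. Charts come in uncountable families, but their orbit closures under the homeomorphism group of the target are countable in number.

\begin{Lemma}[Borel selection of charts]\label{lem:select}
Let $M\subset\R^d$ be a finite polyhedron, and let $\Omega_0\Subset\Omega_1$ be open subsets of $Q$. There are a Borel set $\mathcal P\subset K(Q)$ and a Borel map $C\mapsto e_C\in C(Q,\R^d)$ on $\mathcal P$ such that:
\begin{enumerate}[label=\upshape(\alph*)]
\item $e_C$ restricts to an open embedding of $C\cap\Omega_0$ into $M$;
\item $\mathcal P$ contains every $C$ for which $C\cap\Omega_1$ has an open embedding into $M$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Give $\mathcal C=C(Q,\R^d)$ the supremum norm. For open $\Omega\subset Q$, call $e\in\mathcal C$ an \emph{$\Omega$-chart} of $C$ if it restricts to an open embedding of $C\cap\Omega$ into $M$. This is a Borel condition on $(C,e)$. To see this, let $(\Omega^j)$ be an exhaustion of $\Omega$ by compact sets, each in the interior of the next. The condition says that $e$ maps each $C\cap\Omega^j$ injectively into $M$, with image in the interior, relative to $M$, of some $e(C\cap\Omega^{j'})$.

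Fix an open $\Omega$ with $\Omega_0\Subset\Omega\Subset\Omega_1$. By Tietze's theorem, every $C$ as in (b) has an $\Omega$-chart. Put $K_C=C\cap\overline{\Omega_0}$. For an $\Omega$-chart $e$ of $C$, let $\Phi(C,e)$ be the closure in $\mathcal C$ of
\[
\{e'\in\mathcal C: e'=he\text{ on }K_C\text{ for some }h\in\operatorname{Homeo}(M)\}.
\]
By Tietze's theorem again, $\Phi(C,e)$ meets the open ball $B(y,r)$ if and only if $|he-y|<r$ on $K_C$ for some $h$. We may restrict $h$ to a countable dense set, so $\Phi$ is a Borel map into $F(\mathcal C)$. For fixed $C$, Lemma \ref{lem:ext} shows that $\Phi(C,e)$ is a locally constant function of $e|C\cap\Omega$. Hence it takes only countably many values. By (D4) there are Borel maps $\Phi_m\colon K(Q)\to F(\mathcal C)$, $m\in\N$, such that every $\Phi(C,e)$ equals some $\Phi_m(C)$.

We claim that every $e'\in\Phi(C,e)$ that is injective on $K_C$ is an $\Omega_0$-chart. On $K_C$ it is a uniform limit of maps $e_i=h_ie$, so it has values in $M$. Let $x\in C\cap\Omega_0$, and let $N$ be a compact neighborhood of $x$ in $C\cap\Omega_0$, with frontier $\Fr N$ in $C$. Choose a connected open neighborhood $W$ of $e'(x)$ in $M$ whose closure misses $e'(\Fr N)$. For large $i$, the set $W$ contains $e_i(x)$ and misses $e_i(\Fr N)$, which is the frontier of $e_i(N)$ in $M$. So $W\subset e_i(N)$, and in the limit $W\subset e'(N)$. Hence $e'$ is open on $C\cap\Omega_0$, which proves the claim.

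Now enumerate the balls in $\mathcal C$ with rational radius and center in a fixed countable dense set. Given $m$ and $C$, recursively let $B(y_j,r_j)$ be the first ball that meets $\Phi_m(C)$ and satisfies:
\begin{itemize}
\item $r_j<2^{-j}$, and $\|y_j-y_{j-1}\|+r_j<r_{j-1}$ if $j>0$;
\item $|y_j(x)-y_j(x')|>2r_j$ whenever $x,x'\in K_C$ and $d(x,x')\ge2^{-j}$.
\end{itemize}
These are Borel conditions on $C$. If a ball is found for every $j$, then $e_{m,C}=\lim_jy_j$ belongs to $\Phi_m(C)$ and is injective on $K_C$. If $\Phi_m(C)=\Phi(C,e)$, then the maps injective on $K_C$ are dense in $\Phi_m(C)$. In that case a ball is always found, and $e_{m,C}$ is an $\Omega_0$-chart by the claim.

Let $\mathcal P$ be the set of those $C$ for which some $e_{m,C}$ is defined and is an $\Omega_0$-chart, and let $e_C$ be the first such map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
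Let $\mathcal M$ be a countable set of finite polyhedra. Consider the countably many triples $(M,\Omega_0,\Omega_1)$ with $M\in\mathcal M$ and $\Omega_0\Subset\Omega_1$ in a countable basis of $Q$. Call a triple \emph{active} for $(C,C')\in K(Q)^2$ if $\Omega_0\cap C'=\varnothing$ and $C$ belongs to the set $\mathcal P$ given for it by Lemma \ref{lem:select}.

By that lemma, $C\setminus C'$ is locally homeomorphic to open subsets of members of $\mathcal M$ if and only if it is covered by the sets $\Omega_0$ of the active triples. This condition is Borel by (D2). On the resulting Borel set of codes, take as charts the inverses of the maps $e_C|C\cap\Omega_0$ for active triples, and empty charts for the other triples. By (D1) this is a Borel family of spaces, and Theorem \ref{thm:family} applies.

It remains to choose $\mathcal M$. For locally polyhedral spaces take all finite complexes. For $n$-manifolds without boundary take the boundary of the $(n+1)$-simplex. For $n$-manifolds with possibly non-empty boundary take the $n$-simplex.
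\end{proof}

Fix an embedding $S^N\subset Q$. The map $F\mapsto(F\cup\{\infty\},\{\infty\})$ from $F(\R^N)$ to $K(Q)^2$ is Borel. So Theorem \ref{thm:upper} also holds for closed subsets of $\R^N$.

\subsection{The reduction from linear orders}

As in \cite{IW26}, an open subset of $\R^n$ is coded by its complement in $S^n=\R^n\cup\{\infty\}$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\eta$ be the order type of the rationals. For a linear order $L$ on $\N$, put
\[
L^\sharp=2+\eta+\sum_{a\in L}(3+\eta)+1 .
\]
A fixed enumeration of its underlying set makes $L^\sharp$ an order on $\N$ that depends on $L$ in a Borel way and has a fixed largest element. Let $U_L$ be the image of $W^n_{L^\sharp}$ under stereographic projection from a fixed point of $\rho^{-1}(D\times\{0\})$. It is a contractible open subset of $\R^n$ by Lemma \ref{lem:contractible}. The numbers $s_a$ are Borel functions of the order, so the relation $z\in\rho^{-1}(Z_{L^\sharp})$ is Borel in $(L,z)$. By (D3), the map $L\mapsto U_L$ is Borel.

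Lemma \ref{lem:diffeo} gives (i)$\Rightarrow$(ii). Uniqueness of smooth triangulations \cite{Wh40} gives (ii)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are trivial.

Assume (v). Proposition \ref{prop:monotone} gives a monotone bijection $\Lambda\to\Lambda'$, where $\Lambda$ is $L^\sharp$ for $n\ge4$ and $(L^\sharp)^*+L^\sharp$ for $n=3$. Say that two elements lie in the same \emph{block} if only finitely many elements lie between them. The order $\Lambda$ has exactly one block of even size: the initial block of size $2$ if $n\ge4$, and the central block of size $4$ if $n=3$. On each non-empty side of this block, the blocks of size $3$, ordered away from it, have order type $L$. A monotone bijection preserves this description, so $L\cong L'$.
\end{proof}

\section{Consequences and remarks}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An open subset of $\R^n$ is contractible if and only if it is non-empty and every finite union of closed dyadic cubes in it is null-homotopic in a larger such union in it. So these sets form a Borel class. The upper bounds follow from Theorem \ref{thm:upper}, or from Theorem \ref{thm:family} if manifolds are given by atlases.

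For $n\ge3$ the lower bounds follow from Theorem \ref{thm:lower} and \cite{FS89}. For $n=2$ use \cite[Proposition 4.1]{IW26}. If the boundary is required to be non-empty, add a disjoint closed ball to each manifold.
\end{proof}

\begin{Cor}
Each of the following is Borel bireducible with $\graphs$:
\begin{enumerate}[label=\upshape(\alph*)]
\item diffeomorphism and PL-homeomorphism of contractible open subsets of $\R^n$, for $n\ge3$;
\item diffeomorphism of smooth $n$-manifolds and PL-homeomorphism of PL $n$-manifolds, for $n\ge3$;
\item homeomorphism and PL-homeomorphism of Heine--Borel simplicial complexes.
\end{enumerate}
\end{Cor}

\begin{proof}
The upper bounds are Theorem \ref{thm:family} and, for PL-homeomorphism, \cite[Theorems 1.2 and 1.3]{IW26}. In \cite[Sections 3.3 and 3.4]{IW26}, an open subset of $\R^n$ is given a PL atlas of Whitney cubes and then a compatible triangulation, both in a Borel way. Composing these maps with Theorem \ref{thm:lower} gives the lower bounds.
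\end{proof}

Together with Theorem \ref{thm:main}, this answers the three questions of \cite[Section 4]{IW26} affirmatively. Since $\graphs$ is not a Borel relation \cite{FS89}, neither is homeomorphism of contractible open $3$-manifolds.

\subsubsection*{Beyond polyhedra}

Theorem \ref{thm:upper} does not extend to all locally contractible spaces. Homeomorphism of compact absolute retracts is a complete orbit equivalence relation \cite{KV20}, so it is not classifiable by countable structures. For proper homotopy equivalence, Theorem \ref{thm:lower} supplies only a lower bound.

\begin{Question}
Is proper homotopy equivalence of locally finite simplicial complexes classifiable by countable structures?
\end{Question}

\subsubsection*{Smoothings of $\R^4$}

Our manifolds are distinguished by the fundamental group at infinity, so the method cannot separate two smoothings of one topological manifold. In particular, we do not determine the complexity of the smoothings of $\R^4$, asked for in \cite[Question 6]{BS25}. Theorem \ref{thm:family} bounds it from above.

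\begin{Question}
Is $\graphs$ Borel reducible to diffeomorphism of smooth manifolds homeomorphic to $\R^4$?
\end{Question}

\end{document}
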